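# TATE-SHAFAREVICH GROUPS IN EXTENSIONS OF DEGREE PRIME TO $p$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $A$ be a nonzero abelian variety over a number field $F$ and let $p$ be a prime. The $p$-torsion of $\text{Ш}(A_{/L})$ is known to be unbounded as $L$ ranges over the extensions of $F$ of degree $p$. We show that the degree need not be divisible by $p$. For every prime $\ell\neq p$, unboundedness holds over the solvable extensions of one fixed $\ell$-power degree. For odd $p$, it also holds in degree $(p+1)(p+2)$. We prove corresponding results for elements of any order. No finiteness of Tate-Shafarevich groups is assumed.

## 1. Introduction

Fix a nonzero abelian variety $A$ over a number field $F$ and a prime $p$. For which $d$ is $\text{Ш}(A_{/L})[p]$ unbounded as $L$ ranges over the extensions of $F$ of degree $d$?

Clark and Sharif ([3], Theorem 3) proved that $d=p$ has this property when $A$ is an elliptic curve, and asked whether their theorem is optimal. Creutz [4] treated principally polarized abelian varieties in degree $O(p)$. Česnavičius [2] proved that $p$-Selmer groups are unbounded in cyclic extensions of degree $p$ for every $A$, and Ouyang and Xie [15] proved the same for $\text{Ш}[p]$. See also [1] and [9]. All of these results are analogues of genus theory, and use extensions of degree divisible by $p$. To our knowledge, no example was known of a fixed $A$ and a degree $d$ prime to $p$ for which unboundedness holds, even for the $p$-Selmer group.

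We show that such degrees exist for every $A$ and every $p$. An extension is called solvable if its Galois closure is.

**Main Theorem.** *Let $A$ be a nonzero abelian variety over a number field $F$ and let $m>1$. For every $r\geq 1$, there is an extension $L/F$ of each of the following two kinds such that $\text{Ш}(A_{/L})$ contains $(\mathbb Z/m)^r$.*

*(i) $L/F$ is solvable of degree $\ell^{\,m+\ell^m}$, where $\ell$ is any given prime not dividing $m$.*

*(ii) $L/F$ has degree*
$$d(m)=\begin{cases}(m+1)(m+2)&\text{if $m$ is odd,}\\ \ell\,(m+1)(2m+1)&\text{if $m$ is even,}\end{cases}$$
*where $\ell$ is the least prime not dividing $3m$.*

These degrees are prime to $m$, and they do not depend on $A$, $F$ or $r$. For example, the $3$-torsion is unbounded in degree $20$ and in degree $2^{11}$, and the $2$-torsion is unbounded in degree $75$.

**Corollary.** *Let $p$ be a prime and let $\Pi$ be a finite set of primes. For all but finitely many $d$ whose prime factors lie in $\Pi$, the group $\text{Ш}(A_{/L})[p]$ is unbounded as $L$ ranges over the extensions of $F$ of degree $d$.*

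The extensions in the Main Theorem are not Galois. We do not settle the case of Galois extensions of degree prime to $p$, nor that of degrees less than $p$. The introduction to [2] explains why cyclic extensions of degree less than $p$ appear to be much harder.

The proof uses an embedding $B_0\to B$ of abelian varieties which kills local cohomology classes at many primes. Here $B$ is, up to an isogeny of degree prime to $m$, a direct factor of the Weil restriction of $A_{/L}$. Global duality turns these local classes into elements of $\text{Ш}(B)$, with a loss controlled by the rank of $B$. This comparison of local and global kernels through the Cassels-Tate sequence is used for Galois extensions, with $\text{Ш}$ assumed finite, in [5]. For the general principle that submodules can force large Selmer groups, see [6].

We then bound the rank by twisting. Twists were used to separate rank from $\text{Ш}$ by Matsuno [9], and our way of lowering Selmer groups one prime at a time is adapted from Mazur and Rubin [11]. We need a bound that is uniform in $B$, and prove one in §3. The two constructions of $L$ are in §4.

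## 2. Local Computations

For a field $E$ of characteristic zero, write $\Gamma_E$ for its absolute Galois group. A *lattice* is a free $\mathbb Z$-module $\Lambda$ of finite rank with a continuous action of $\Gamma_E$. For an abelian variety $A$ over $E$, there is an abelian variety $A\otimes\Lambda$ whose module of points is $A(\bar E)\otimes\Lambda$, and this construction is exact in $\Lambda$ (see [12]). Induction of lattices corresponds to Weil restriction. By Shapiro's lemma, Weil restriction preserves Tate-Shafarevich groups.

Let $\ell$ be a prime not dividing $m$. Suppose that a lattice $\Lambda_1$ over a number field becomes a direct summand of $\Lambda_2$ after inverting $\ell$. Then there are maps $\Lambda_1\to\Lambda_2\to\Lambda_1$ whose composite is a power of $\ell$, and hence

(1) $$\text{Ш}(A\otimes\Lambda_1)[m]\hookrightarrow \text{Ш}(A\otimes\Lambda_2).$$

Let $\zeta$ be a primitive $\ell$-th root of unity, and put $\mathcal O=\mathbb Z[\zeta]$ and $\lambda=1-\zeta$. For $\chi\in H^1(E,\mathbb Z/\ell)$, let $\mathcal O_\chi$ be the lattice $\mathcal O$ on which $\sigma$ acts as $\zeta^{\chi(\sigma)}$. For an abelian variety $B$ over $E$, put $B^\chi=B\otimes\mathcal O_\chi$. Then $B^\chi[\lambda]\simeq B[\ell]$ as $\Gamma_E$-modules.

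If $\chi\ne0$ cuts out the extension $K/E$, then $\mathcal O_\chi$ is the quotient of $\mathbb Z[\mathrm{Gal}(K/E)]$ by the norm element. It is a direct summand of the group ring after inverting $\ell$.

In the rest of this section, $E_v$ is a non-archimedean local field of characteristic zero with residue field $k$. The first lemma goes back to Lang and Tate [8].

**Lemma 2.1.** *Suppose that $v\nmid n$, that $A$ has good reduction over $E_v$, and that $A[n]\subset A(E_v)$. Let $E_w/E_v$ be cyclic and totally ramified of degree $n$. Then the kernel of $H^1(E_v,A)\to H^1(E_w,A)$ is isomorphic to $A[n]$.*

*Proof.* The kernel is $H^1(G,A(E_w))$, where $G=\mathrm{Gal}(E_w/E_v)$. The reduction map $A(E_w)\to\tilde A(k)$ is surjective with uniquely $n$-divisible kernel, and $G$ acts trivially on $\tilde A(k)$. So this group is $\mathrm{Hom}(G,\tilde A(k))\simeq A[n]$. □

Let $R$ be a finite Galois set with at least three elements. Let $\Lambda(R)$ be the permutation lattice of $\mathbb Z$-valued functions on the two-element subsets of $R$. Let $\Lambda_0(R)\subset\Lambda(R)$ consist of the functions of the form
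$$\{i,j\}\mapsto h(i)+h(j),\qquad h:R\to\mathbb Q .$$
The function $h$ is uniquely determined, and its differences $h(i)-h(j)$ are integers. The quotient $\Lambda(R)/\Lambda_0(R)$ is torsion-free.

**Lemma 2.2.** *In the situation of Lemma 2.1, let $A\ne0$. Let $R$ consist of two fixed points $1,2$ and one orbit isomorphic to $\mathrm{Gal}(E_w/E_v)$. Then the kernel of*
$$H^1(E_v,A\otimes\Lambda_0(R))\to H^1(E_v,A\otimes\Lambda(R))$$
*contains an element of order $n/\gcd(n,2)$.*

*Proof.* By Lemma 2.1 there is $\xi\in H^1(E_v,A)$ of order $n$ whose restriction to $E_w$ is zero. Let $y\in\Lambda_0(R)$ be the invariant element given by $h(1)=1$, $h(2)=-1$ and $h=0$ elsewhere.

The homomorphism $\Lambda_0(R)\to\mathbb Z$ given by $h\mapsto h(1)-h(2)$ is equivariant and sends $y$ to $2$. It therefore sends $\xi\cup y$ to $2\xi$. So the order of $\xi\cup y$ is divisible by $n/\gcd(n,2)$.

Write $[i,j]$ for the characteristic function of $\{i,j\}$, and let $3$ denote a third point of $R$. In $\Lambda(R)$ we have
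$$y=\sum_{j\neq1,2}([1,j]-[2,j])=N_{E_w/E_v}(z),\qquad z=[1,3]-[2,3].$$
By the projection formula, the image of $\xi\cup y$ in $H^1(E_v,A\otimes\Lambda(R))$ is $\mathrm{cor}(\mathrm{res}(\xi)\cup z)=0$. □

**Lemma 2.3.** *Suppose that $v\nmid\ell$. Let $B$ be an abelian variety over $E_v$, let $\chi\in H^1(E_v,\mathbb Z/\ell)$, and let $\kappa$ lie in the image of the Kummer map $B^\chi(E_v)/\lambda\to H^1(E_v,B[\ell])$.*

*(i) If $\chi$ is unramified and $B$ acquires good reduction over an extension of $E_v^{\rm ur}$ of degree prime to $\ell$, then $\kappa$ is unramified.*

*(ii) If $\chi$ is ramified, $B$ has good reduction and $B[\ell^2]\subset B(E_v)$, then the homomorphism $\kappa:\Gamma_{E_v}\to B[\ell]$ vanishes on $\ker\chi$.*

*Proof.* (i) Over the given extension, $B^\chi$ has good reduction and all its points are divisible by $\lambda$. So $\kappa$ vanishes there. Since the degree is prime to $\ell$, it already vanishes over $E_v^{\rm ur}$.

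(ii) Let $K/E_v$ be the extension cut out by $\chi$, and let $P\in B^\chi(E_v)\subset B(K)\otimes\mathcal O$. We must show that $P$ is divisible by $\lambda$ in $B(K)\otimes \mathcal O$. The group $\mathrm{Gal}(K/E_v)$ acts trivially on $\tilde B(k)$, so the reduction $\tilde P\in\tilde B(k)\otimes\mathcal O$ satisfies $\zeta\tilde P=\tilde P$. Hence $\tilde P=\lambda\tilde Q$ for a geometric point $\tilde Q$ killed by $\lambda^2$. This point lies in $\tilde B[\ell^2]\otimes\mathcal O\subset\tilde B(k)\otimes\mathcal O$. Reduction is surjective and $\lambda$ is invertible on its kernel, so the claim follows. □

For $n\geq3$, put $N=n+2$ and

(2) $$f(x)=x^ng(x),\qquad g(x)=x^2-\frac{2N}{n+1}\,x+\frac Nn .$$

Direct calculation gives
$$f'(x)=Nx^{n-1}(x-1)^2,\qquad f(1)=\frac2{n(n+1)},\qquad \mathrm{disc}(g)=\frac{-4N}{n(n+1)^2}.$$

**Lemma 2.4.** *Suppose that $v\nmid n(n+1)(n+2)$, and let $a$ be a nonzero integer.*

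*(i) The degree of the splitting field of $f-a$ over $E_v^{\rm ur}$ divides $n$ or $3$.*

*(ii) Suppose that $v(a)=1$ and that $E_v$ contains $\mu_n$ and the roots of $g$. Then $f-a$ has two roots in $E_v$, and its remaining factor defines a cyclic, totally ramified extension of degree $n$.*

*Proof.* (i) A multiple root of $f-a$ modulo $v$ is $0$ or $1$. At most one of these occurs, since $f(1)-f(0)$ is a unit. Simple roots lift to $E_v^{\rm ur}$.

Suppose that $x_0\in\{0,1\}$ is a multiple root modulo $v$. Put $e=n$ if $x_0=0$, and $e=3$ if $x_0=1$. Then $v\nmid e$ and
$$f(x)-a=(x-x_0)^eh(x)-s,$$
where $h$ is $v$-integral, $s\ne0$, $v(s)>0$, and $h(x_0)=N/e$ is a unit. Substituting $x=x_0+s^{1/e}y$ gives the equation $y^eh(x_0+s^{1/e}y)=1$, whose reduction has $e$ simple roots. By Hensel's lemma, $f-a$ splits over $E_v^{\rm ur}(s^{1/e})$.

(ii) The two roots of $g$ modulo $v$ are simple roots of $f-a$ modulo $v$, and they lift to $E_v$. The remaining factor is Eisenstein of degree $n$. The extension it defines is tame, and is cyclic because $\mu_n\subset E_v$. □

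## 3. Global Computations

Let $E$ be a number field and let $M$ be a finite $\Gamma_E$-module with Cartier dual $M^D$. A *Selmer structure* $\mathcal F$ on $M$ is a collection of subgroups $\mathcal F_v\subset H^1(E_v,M)$, almost all equal to the unramified subgroup. We write $H_{\mathcal F}(M)$ for the group of global classes satisfying these conditions, and $\mathcal F^\perp$ for the orthogonal structure on $M^D$. We use two standard consequences of Poitou-Tate duality (see Theorem 2.3.4 of [10] and (8.7.9) of [14]).

(D1) If $\mathcal F\subset\mathcal G$, then the image of $H_{\mathcal G}(M)$ in $\bigoplus_v\mathcal G_v/\mathcal F_v$ and the image of $H_{\mathcal F^\perp}(M^D)$ in $\bigoplus_v\mathcal F_v^\perp/\mathcal G_v^\perp$ are exact annihilators of each other.

(D2) We have
$$\frac{\#H_{\mathcal F}(M)}{\#H_{\mathcal F^\perp}(M^D)}=\frac{\#H^0(E,M)}{\#H^0(E,M^D)}\prod_v\frac{\#\mathcal F_v}{\#H^0(E_v,M)} .$$

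At a finite prime $v\nmid\#M$, the unramified subgroup has order $\#H^0(E_v,M)$, and its annihilator is the unramified subgroup for $M^D$.

Let $B$ be an abelian variety with dual $B'$. Apply (D1) to the Kummer conditions on $B[p^j]$ and pass to the limit. This gives the Cassels-Tate exact sequence (cf. §I.6 of [13])

(3) $$H^1(E,B)[p^\infty]\to\bigoplus_vH^1(E_v,B)[p^\infty]\to\mathrm{Hom}_{\rm cts}\Big(\varprojlim_j\mathrm{Sel}_{p^j}(B'),\mathbb Q_p/\mathbb Z_p\Big).$$

The inverse limit is an extension of the Tate module $T_p\text{Ш}(B'_{/E})$ by $B'(E)\otimes\mathbb Z_p$.

**Proposition 3.1.** *Let $B_0$ be an abelian subvariety of $B$ over $E$, and put $e=\mathrm{rank}\,B(E)+2\dim B$. Suppose that there are $t\geq2(r+e)$ finite primes $v$ at which the kernel of $H^1(E_v,B_0)\to H^1(E_v,B)$ contains an element of order $m$. Then $\text{Ш}(B_{/E})$ contains $(\mathbb Z/m)^r$.*

*Proof.* We may assume that $m$ is a power of a prime $p$. If $\text{Ш}(B_{/E})[p^\infty]$ has corank at least $r$, there is nothing to prove, so suppose that its corank is less than $r$. The variety $B_0'$ is an isogeny factor of $B$. Therefore the $\mathbb Z_p$-module $\varprojlim\mathrm{Sel}_{p^j}(B_0')$ can be generated by $e+r$ elements.

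Choose a subgroup $Y\simeq(\mathbb Z/m)^t$ of the direct sum of the $t$ local kernels. Let $Y_0$ be its intersection with the image of the first map in (3) for $B_0$. Then $Y/Y_0$ can be generated by $e+r$ elements. By the theory of elementary divisors, $Y_0$ contains a subgroup $Y_1\simeq(\mathbb Z/m)^{t-e-r}$. Lifting generators, we obtain a finite subgroup $Z\subset H^1(E,B_0)$ whose image under localization is $Y_1$.

The image $\bar Z$ of $Z$ in $H^1(E,B)$ is everywhere locally trivial. The kernel of $Z\to\bar Z$ is a subquotient of $(B/B_0)(E)$, so it can be generated by $e$ elements. Hence $\bar Z$ has a quotient isomorphic to $(\mathbb Z/m)^{t-2e-r}$. Every quotient of a finite abelian group is isomorphic to a subgroup, and $t-2e-r\geq r$. □

To apply this proposition we need twists of bounded rank. The next two lemmas are standard, and we include their proofs.

**Lemma 3.2.** *Let $E'/E$ be a finite Galois extension, and let $X_1,\dots,X_s$ be pairwise non-isomorphic simple $\mathbb F_\ell[\mathrm{Gal}(E'/E)]$-modules with endomorphism fields $k_i$. Let $U_i$ be a finite-dimensional $k_i$-space of continuous $\Gamma_E$-equivariant homomorphisms $\Gamma_{E'}\to X_i$. Then the evaluation map*
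$$\Gamma_{E'}\to\prod_i\mathrm{Hom}_{k_i}(U_i,X_i)$$
*is surjective.*

*Proof.* The image is a submodule of a semisimple module. If it were proper, it would be killed by a nonzero equivariant map to some $X_i$. Such a map is evaluation at a nonzero element of $U_i$. That element would vanish on $\Gamma_{E'}$, which is absurd. □

For the rest of this section, $S$ is a finite set of places of $E$ containing the archimedean places and the primes above $\ell$.

**Lemma 3.3.** *Let $P$ be a finite set of primes outside $S$, and let $\psi_v\in H^1(E_v,\mathbb Z/\ell)$ be given for $v\in P$. There are a prime $q_0\notin S\cup P$ and a character $\chi\in H^1(E,\mathbb Z/\ell)$, unramified outside $S\cup P\cup\{q_0\}$, such that $\chi_v=\psi_v$ for all $v\in P$.*

*Proof.* Let $U\subset H^1(E,\mu_\ell)$ be the finite group of classes which are trivial at $S$ and unramified outside $S\cup P$. Define a linear form on $U$ by $\theta(x)=\sum_{v\in P}\langle\psi_v,x_v\rangle$.

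Restriction to $E(\mu_\ell)$ is injective on $U$. By Lemma 3.2 and the Chebotarev density theorem, there is a prime $q_0\notin S\cup P$ such that localization at $q_0$ has kernel $\ker\theta$ on $U$. Thus $(\psi_v)$ annihilates every class in $U$ which is trivial at $q_0$. The lemma follows from (D1). □

**Proposition 3.4.** *Let $B$ be an abelian variety of dimension $b$ over $E$. Suppose that, for every $v\notin S$, it acquires good reduction over a Galois extension of $E_v^{\rm ur}$ of degree prime to $\ell$. Let $T$ be a finite set of primes outside $S$, and let $u\notin S\cup T$ be a prime with $\mu_\ell\subset E_u$.*

*Then there is $\chi\in H^1(E,\mathbb Z/\ell)$, ramified at $u$ and locally trivial at every prime of $T$, such that*
$$\mathrm{rank}\,B^\chi(E)\leq c .$$
*The constant $c$ depends only on $\ell$ and on upper bounds for $b$, $[E:\mathbb Q]$ and $\#S$.*

*Proof.* The constants $c_i$ below depend only on the same quantities as $c$. Dimensions are over $\mathbb F_\ell$ unless otherwise indicated.

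*Step 1: auxiliary Selmer groups.* Put $E'=E(B[\ell^2],\mu_\ell)$. Call a prime $q\notin S\cup T\cup\{u\}$ *admissible* if it splits completely in $E'$ and $B$ has good reduction at $q$. For each admissible $q$, fix a ramified character $\psi_q\in H^1(E_q,\mathbb Z/\ell)$.

Let $Q$ be a finite set of admissible primes and let $M$ be a subquotient of $B[\ell]$. Define a Selmer structure on $M$ by taking

- all of $H^1(E_v,M)$ at $v\in S$;
- the homomorphisms $\Gamma_{E_q}\to M$ which vanish on $\ker\psi_q$ at $q\in Q$;
- the unramified classes elsewhere.

Write $H_Q(M)$ for its Selmer group and $H_Q^\perp(M)\subset H^1(E,M^D)$ for the dual Selmer group. The local condition at $q\in Q$ has order $\#M$, so only the places in $S$ contribute to the product in (D2). Since $\dim H^1(E_v,M)\leq(2+[E:\mathbb Q])\dim M$ for every $v$, we obtain

(4) $$\dim H_Q^\perp(M)\geq\dim H_Q(M)-c_1 .$$

*Step 2: choice of $Q$.* Let $\mathcal M$ be a set of representatives for the isomorphism classes of composition factors of $B[\ell]$. The degree $[E':E]$ is bounded in terms of $\ell$ and $b$. Hence, for $M\in\mathcal M$ and $X=M$ or $M^D$, the kernel of $H^1(E,X)\to H^1(E',X)$ has dimension at most some $c_2$. Put $c_3=c_1+c_2+4b$. Given $Q$, call $M\in\mathcal M$ *large* if $\dim H_Q(M)\geq c_3$.

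Consider the spaces $H_Q(M)$ and $H_Q^\perp(M)$ for all large $M$. After identifying isomorphic simple modules, at most two of these spaces lie in any one group $H^1(E,X)$. They are vector spaces over $k_X=\mathrm{End}(X)$. By (4), their restrictions to $E'$ have $k_X$-dimension at least $2\dim_{k_X}X$. We can therefore choose $\dim_{k_X}X$ vectors in each restriction so that all the vectors chosen for $X$ are linearly independent.

By Lemma 3.2, there is $\sigma\in\Gamma_{E'}$ such that evaluation at $\sigma$ maps each of our spaces onto its coefficient module. The Chebotarev density theorem then gives an admissible prime $q\notin Q$ such that the maps
$$H_Q(M)\to H^1_{\rm ur}(E_q,M),\qquad H_Q^\perp(M)\to H^1_{\rm ur}(E_q,M^D)$$
are surjective for every large $M$.

Let $M$ be large. By (D1) and the second surjection, removing the local condition at $q$ does not enlarge $H_Q(M)$. An unramified homomorphism which vanishes on $\ker\psi_q$ is zero. Thus $H_{Q\cup\{q\}}(M)$ is the kernel of the first surjection, and is strictly smaller than $H_Q(M)$.

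If $M$ is not large, then
$$\dim H_{Q\cup\{q\}}(M)\leq\dim H_Q(M)+\dim M<c_3+2b .$$
So adjoining $q$ strictly decreases
$$\sum_{M\in\mathcal M}\max\big(0,\ \dim H_Q(M)-c_3-2b\big)$$
whenever this sum is positive. After finitely many steps we reach a set $Q$ with $\dim H_Q(M)\leq c_3+2b$ for all $M\in\mathcal M$. Fix this $Q$.

*Step 3: passage to $B[\ell]$.* Let $0\to M_1\to M\to M_2\to0$ be an exact sequence of subquotients of $B[\ell]$. We claim that a class in $H^1(E,M_1)$ whose image lies in $H_Q(M)$ belongs to $H_Q(M_1)$.

At $q\in Q$ this is clear, because the local action is trivial. At $v\notin S\cup Q$, the inertia group $I_v$ acts on $B[\ell]$ through a group of order prime to $\ell$. The sequence therefore splits over $I_v$, and $H^1(I_v,M_1)\to H^1(I_v,M)$ is injective. This proves the claim.

It follows that $\dim H_Q(M)\leq\dim H_Q(M_1)+\dim H_Q(M_2)$, and so
$$\dim H_Q(B[\ell])\leq2b(c_3+2b).$$

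*Step 4: choice of $\chi$.* Apply Lemma 3.3 with $P=Q\cup T\cup\{u\}$. Prescribe $\psi_q$ at $q\in Q$, zero at the primes of $T$, and a ramified character at $u$.

By Lemma 2.3, the image of $B^\chi(E)/\lambda\hookrightarrow H^1(E,B[\ell])$ satisfies the local conditions defining $H_Q(B[\ell])$, except possibly at $u$ and $q_0$. At each of these two primes the local $H^1$ has dimension at most $4b$. Therefore
$$\mathrm{rank}\,B^\chi(E)\leq(\ell-1)\dim B^\chi(E)/\lambda\leq(\ell-1)\big(2b(c_3+2b)+8b\big).\qquad\square$$

## 4. The main result

Fix $A$, $F$, $m$ and $r$ as in the Main Theorem. We begin with a construction of Galois sets whose cardinality is a power of $\ell$.

Let $E/F$ be a finite extension with Galois closure $\tilde E$, and let $\chi\in H^1(E,\mathbb Z/\ell)$ cut out an extension $K/E$ of degree $\ell$. Put $X=\mathrm{Hom}_F(E,\bar F)$ and $Y=\mathrm{Hom}_F(K,\bar F)$. Let $\Sigma(\chi)$ be the $\Gamma_F$-set of sections of the restriction map $Y\to X$. It has $\ell^{[E:F]}$ elements.

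The group $\mathrm{Gal}(K/E)\simeq\mathbb Z/\ell$ acts simply transitively on each fibre of $Y\to X$, and its action commutes with that of $\Gamma_F$. Thus $V=(\mathbb Z/\ell)^X$ acts on $Y$ fibre by fibre, and acts simply transitively on $\Sigma(\chi)$. The group $\Gamma_{\tilde E}$ acts through a subgroup of $V$.

**Lemma 4.1.**

*(i) Suppose that some finite prime of $F$ splits completely in $E$, and that $\chi$ is ramified at exactly one prime above it. Then $\Gamma_{\tilde E}$ maps onto $V$.*

*(ii) After inverting $\ell$, the lattice $\mathrm{Ind}_E^F\mathcal O_\chi$ is a direct summand of $\mathbb Z[\Sigma(\chi)]$.*

*Proof.* (i) An inertia group at the given prime lies in $\Gamma_{\tilde E}$ and acts nontrivially on exactly one fibre. Its image is therefore one coordinate factor of $V$. Its conjugates give all the other factors.

(ii) The lattice $\mathrm{Ind}_E^F\mathcal O_\chi$ is the quotient of $\mathbb Z[Y]$ by the sums over the fibres. Map $\mathbb Z[\Sigma(\chi)]$ to this quotient by $s\mapsto\sum_{x\in X}s(x)$. In the other direction, send a point $y$ above $x$ to
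$$\ell\sum_{s(x)=y}s-\sum_{s\in\Sigma(\chi)}s .$$
This second map kills the fibre sums. Both maps are equivariant, and their composite on $\mathrm{Ind}_E^F\mathcal O_\chi$ is multiplication by $\ell^{\#X}$. □

**Theorem 4.2.** *Let $\ell\nmid m$ be a prime. There is a solvable extension $L/F$ of degree $\ell^{\,m+\ell^m}$ such that $\text{Ш}(A_{/L})$ contains $(\mathbb Z/m)^r$.*

*Proof.* Let $S$ consist of the archimedean places of $F$, the primes dividing $\ell m$, and the primes of bad reduction for $A$. Let $t$ be a large integer.

*Step 1: the field $E$.* Choose rational primes $p_1,\dots,p_t$ which split completely in $F(A[m],\mu_m)$ and lie below no prime of $S$. Choose a prime $v_i$ of $F$ above each $p_i$. A product of Dirichlet characters of order $m$ and conductors $p_i$ cuts out a cyclic extension $F_0/F$ of degree $m$ which is totally ramified at every $v_i$.

Choose a prime of $F$ outside $S$ which splits completely in $F_0(\mu_\ell)$. By Lemma 3.3, there is $\chi_0\in H^1(F_0,\mathbb Z/\ell)$ ramified at exactly one prime above it. Let $Y_0\to X_0$ be the associated map of $\Gamma_F$-sets, and put $\Sigma_0=\Sigma(\chi_0)$.

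Let $G=\mathrm{Gal}(\tilde E/F)$ be the quotient of $\Gamma_F$ which acts faithfully on $Y_0$. By Lemma 4.1(i), it is an extension of $\mathrm{Gal}(F_0/F)$ by $(\mathbb Z/\ell)^m$. The stabilizer $H\subset G$ of a section $s_0\in\Sigma_0$ is a complement to $(\mathbb Z/\ell)^m$, so it is cyclic of order $m$. Put $E=\tilde E^H$. Then $[E:F]=\ell^m$ and $\mathrm{Hom}_F(E,\bar F)\simeq\Sigma_0$.

The group $H$ acts simply transitively on $X_0$. Hence a section which differs from $s_0$ at exactly one point has trivial stabilizer in $H$. It follows that $\tilde E$ is the Galois closure of $E/F$, and that

(5) $$\mathbb Z[H]\ \text{is a direct summand of the $\Gamma_E$-lattice}\ \mathbb Z[\Sigma_0].$$

An inertia group of $v_i$ in $G$ is tame, hence cyclic, and maps onto $\mathrm{Gal}(F_0/F)$. Its subgroup of order $m$ acts simply transitively on $X_0$, so any orbit of this subgroup in $Y_0$ is a section. This subgroup is therefore conjugate to $H$. Consequently some prime $w_i$ of $E$ above $v_i$ is totally ramified in $\tilde E/E$.

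*Step 2: a large Tate-Shafarevich group over $E$.* Put $B=A_{/E}\otimes\mathbb Z[H]$, and let $B_0\subset B$ be the diagonal copy of $A_{/E}$. By Shapiro's lemma and Lemma 2.1, the kernel of $H^1(E_{w_i},B_0)\to H^1(E_{w_i},B)$ contains an element of order $m$ for every $i$.

Choose a prime of $F$ outside $S\cup\{v_1,\dots,v_t\}$ which splits completely in $\tilde E(\mu_\ell)$. Let $u$ be one prime of $E$ above it. Let $T$ consist of the other primes of $E$ above it, together with $w_1,\dots,w_t$.

Since $B$ becomes a power of $A$ over $\tilde E$ and $\ell\nmid[\tilde E:E]$, Proposition 3.4 applies to $B$ and the set of places of $E$ above $S$. It gives a character $\chi$ with $\mathrm{rank}\,B^\chi(E)\leq c$. The constant $c$ is independent of $t$: we have $\dim B=m\dim A$ and $[E:F]=\ell^m$, and at most $\ell^m\#S$ places of $E$ lie above $S$.

Over $E_{w_i}$, the embedding $B_0^\chi\to B^\chi$ is a direct sum of $\ell-1$ copies of $B_0\to B$. If $t$ is large enough, Proposition 3.1 therefore shows that $\text{Ш}(B^\chi_{/E})$ contains $(\mathbb Z/m)^r$.

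*Step 3: the field $L$.* Put $\Omega=\Sigma(\chi)\times\Sigma_0$. The group $\Gamma_{\tilde E}$ acts trivially on $\Sigma_0$, and it acts transitively on $\Sigma(\chi)$ by Lemma 4.1(i). So $\Omega$ is a transitive $\Gamma_F$-set. It corresponds to an extension $L/F$ of degree $\ell^{\,\ell^m+m}$. This extension is solvable, because $G$ is solvable and $\Gamma_{\tilde E}$ acts on $\Omega$ through an abelian group.

By Lemma 4.1(ii), after inverting $\ell$ the lattice $\mathbb Z[\Omega]$ has the direct summand
$$(\mathrm{Ind}_E^F\mathcal O_\chi)\otimes\mathbb Z[\Sigma_0]\simeq\mathrm{Ind}_E^F(\mathcal O_\chi\otimes\mathbb Z[\Sigma_0]).$$
By (5), this in turn has the direct summand $\mathrm{Ind}_E^F(\mathcal O_\chi\otimes\mathbb Z[H])$. Now (1) and Shapiro's lemma give an injection $\text{Ш}(B^\chi_{/E})[m]\hookrightarrow\text{Ш}(A_{/L})$. □

The second construction uses the polynomial (2).

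**Lemma 4.3.** *The Galois group of $f(x)-z$ over $\mathbb C(z)$ contains the alternating group of degree $N$.*

*Proof.* The inertia group at $z=f(1)$ is generated by a $3$-cycle. By Jordan's theorem, it suffices to show that the Galois group is primitive. By Lüroth's theorem, this means that $f$ is not a composite $f_1\circ f_2$ of polynomials of degrees at least $2$.

Suppose that it is, and let $y_0$ be a critical point of $f_1$. The points of $f_2^{-1}(y_0)$ are critical points of $f$ with a common critical value. Since $f(0)\ne f(1)$, this fibre is a single point $x_0\in\{0,1\}$. Thus $f_2=y_0+\gamma(x-x_0)^j$ with $j\geq2$. The ramification index of $f$ at $x_0$ is then composite, so $x_0\neq1$. Hence $f\in\mathbb C[x^j]$. This is impossible, because both $x^{n+1}$ and $x^{n+2}$ occur in $f$. □

**Theorem 4.4.** *There is an extension $L/F$ of degree $d(m)$ such that $\text{Ш}(A_{/L})$ contains $(\mathbb Z/m)^r$.*

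*Proof.* Put $n=m$ if $m$ is odd and $n=2m$ if $m$ is even, so that $n/\gcd(n,2)=m$. Let $\ell$ be the least prime not dividing $3m$; it is $2$ when $m$ is odd. Then $\ell\nmid3n$ and $d(m)=\ell\binom N2$, where $N=n+2$.

Let $S$ consist of the archimedean places of $F$, the primes dividing $\ell n(n+1)(n+2)$, and the primes of bad reduction for $A$. Let $t$ be a large integer. Choose rational primes $p_1,\dots,p_t$, lying below no prime of $S$, which split completely in the splitting field of $g$ over $F(A[n],\mu_n)$. Let $T$ consist of one prime of $F$ above each $p_i$, and put $D=p_1\cdots p_t$.

By Lemma 4.3 and Hilbert's irreducibility theorem ([7], Chapter 9), there is an integer $a\equiv D\pmod{D^2}$ such that the Galois group of $f-a$ over $F$ contains the alternating group. Let $R$ be the set of roots of $f-a$. The group $\Gamma_F$ acts transitively on the two-element subsets of $R$. So $\Lambda(R)=\mathrm{Ind}_{L_0}^F\mathbb Z$ for a field $L_0$ of degree $\binom N2$ over $F$.

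Put $B=A\otimes\Lambda(R)$, and let $B_0$ be the abelian subvariety $A\otimes\Lambda_0(R)$. By Lemmas 2.4(ii) and 2.2, the kernel of $H^1(F_v,B_0)\to H^1(F_v,B)$ contains an element of order $m$ for every $v\in T$.

By Lemma 2.4(i), $B$ satisfies the hypothesis of Proposition 3.4. Apply that proposition with a prime $u$ which is unramified in $L_0$. We obtain a character $\chi$, locally trivial on $T$, such that the rank of $B^\chi(F)$ is bounded independently of $t$. For $t$ large enough, Proposition 3.1 applied to $B_0^\chi\subset B^\chi$ shows that $\text{Ш}(B^\chi_{/F})$ contains $(\mathbb Z/m)^r$.

Let $K/F$ be the extension cut out by $\chi$, and put $L=L_0K$. Since $K$ is ramified at $u$, it is linearly disjoint from $L_0$. Thus $[L:F]=d(m)$ and
$$\mathrm{Ind}_L^F\mathbb Z\simeq\Lambda(R)\otimes\mathbb Z[\mathrm{Gal}(K/F)].$$
After inverting $\ell$, this lattice has $\Lambda(R)\otimes\mathcal O_\chi$ as a direct summand. By (1), $\text{Ш}(B^\chi_{/F})[m]$ embeds in $\text{Ш}(A_{/L})$. □

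Theorems 4.2 and 4.4 prove the Main Theorem.

**Corollary 4.5.** *Suppose that $d$ is divisible by $d(m)$, or by $\ell^{\,m+\ell^m}$ for some prime $\ell\nmid m$. Then every finite abelian group killed by $m$ embeds in $\text{Ш}(A_{/L})$ for some extension $L/F$ of degree $d$. In particular, this holds for a set of degrees prime to $m$ of positive density.*

*Proof.* Let $d_0$ be the given divisor of $d$. Apply Theorem 4.2 or 4.4 over any extension of $F$ of degree $d/d_0$. □

**Corollary 4.6.** *Let $p$ be a prime and let $\Pi$ be a finite set of primes. For all but finitely many $d$ whose prime factors lie in $\Pi$, the group $\text{Ш}(A_{/L})[p]$ is unbounded as $L$ ranges over the extensions of $F$ of degree $d$.*

*Proof.* By [15], the $p$-rank of the Tate-Shafarevich group of a nonzero abelian variety over a number field is unbounded in cyclic extensions of degree $p$. If $p\mid d$, apply this over an extension of $F$ of degree $d/p$. All but finitely many of the remaining $d$ are divisible by $\ell^{\,p+\ell^p}$ for some $\ell\in\Pi$ different from $p$, and Corollary 4.5 applies to them. □
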